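\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bA{{\mathbb A}}
\def\bP{{\mathbb P}}
\def\bD{{\mathbb D}}
\def\cO{{\mathcal O}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\sH{{\mathscr H}}
\def\sC{{\mathscr C}}
\def\hO{{\widehat{\mathcal O}}}
\def\BdR{{\mathbb B}_{\mathrm{dR}}}
\def\rd{{\mathrm d}}
\def\an{{\mathrm{an}}}
\def\et{{\mathrm{\acute et}}}
\def\proet{{\mathrm{pro\acute et}}}
\def\RG{R\Gamma}
\def\rRG{R\widetilde\Gamma}
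\def\hot{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\tr}{tr}

\title[Arithmetic duality via projective varieties and discs]
{Arithmetic Duality for $p$-adic Pro-\'etale Cohomology via Projective Varieties and Discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of Li's duality theorem for the $p$-adic pro-\'etale cohomology of smooth partially proper spaces over a finite extension of $\bQ_p$, including its topological assertions for Stein spaces. An induction on the dimension reduces the theorem to smooth projective varieties and to Kummer theory on a disc. Hyodo--Kato cohomology, syntomic comparison theorems and the Fargues--Fontaine curve are not used.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
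This paper deduces arithmetic duality for $p$-adic analytic spaces from the classical duality for projective varieties.

\subsection{Motivation}
Let $K$ be a finite extension of $\bQ_p$. For a smooth projective variety over $K$, Poincar\'e duality and local Tate duality combine to give a duality for $p$-adic \'etale cohomology. Colmez, Gilles and Nizio{\l} \cite{CGN1} conjectured an analogue for Stein spaces, whose cohomology is usually infinite dimensional, and Li \cite{Li} proved it.

Li's proof rests on a description of the pro-\'etale cohomology of an arbitrary Stein space in terms of Hyodo--Kato and de Rham cohomology, both with and without compact support. Such a description is not needed. The failure of duality is measured by a sheaf on the Berkovich space, and the topology of that space forces the sheaf to vanish once discs and projective varieties are understood.

\subsection{Statement of the main theorem}
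Let $X$ be a smooth partially proper rigid analytic variety over $K$ of pure dimension $d$, and let $j\in\bZ$. Write $\bD=R\underline{\Hom}_{\bQ_p}(-,\bQ_p)$ for the dual in the derived category $D(\bQ_{p,\square})$ of solid $\bQ_p$-vector spaces. The cup product and the trace map (Section \ref{sec:trace}) define a morphism
\[
\gamma_X:\RG_{\proet}(X,\bQ_p(j))\longrightarrow
\bD\big(\RG_{\proet,c}(X,\bQ_p(d+1-j))[2d+2]\big).
\]

\begin{theorem}[Arithmetic duality, {\cite[Theorem 1.1]{Li}}]\label{thm:main}\leavevmode
\begin{enumerate}[leftmargin=*]
\item The morphism $\gamma_X$ is a quasi-isomorphism in $D(\bQ_{p,\square})$.
\item Suppose that $X$ is Stein.
\begin{enumerate}
\item Each $H^i_{\proet}(X,\bQ_p(j))$ is a nuclear Fr\'echet space, and each $H^i_{\proet,c}(X,\bQ_p(j))$ is a space of compact type.
\item With $(-)^*=\underline{\Hom}_{\bQ_p}(-,\bQ_p)$, the pairing gives isomorphisms of solid spaces
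\begin{align*}
H^i_{\proet}(X,\bQ_p(j))&\simeq H^{2d+2-i}_{\proet,c}(X,\bQ_p(d+1-j))^*,\\
H^i_{\proet,c}(X,\bQ_p(j))&\simeq H^{2d+2-i}_{\proet}(X,\bQ_p(d+1-j))^*.
\end{align*}
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:disc}
Let $D$ be an open disc and $j=1$; compare \cite{CGN1}. Apart from the Galois cohomology of $K$, the cohomology of $D$ consists of two copies of $\cO(D)/K$. A function $f$ contributes the Kummer class $\varepsilon(f)$ of ``$\exp f$'' and the product of $\varepsilon(f)$ with $\log\chi$, where $\chi$ is the cyclotomic character. Compactly supported cohomology similarly contains two copies of $H^1_c(D,\cO)$. On these pieces the duality is Serre duality, because of the identity
\[
\varepsilon(f)\cup\varepsilon(g)=\pm\,\varepsilon(g\,\rd f).
\]
The only computation in our proof is a relative version of this example.
\end{example}

\subsection{Outline of the proof}
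Both parts of the theorem follow from one d\'evissage, Proposition \ref{prop:devissage}. It says that a bounded below complex of \'etale sheaves of $\bQ$-vector spaces, given on all $d$-dimensional varieties, is zero if it has no cohomology on projective varieties and on products $Y\times\bP^1$ and $Y\times D$.

The reason is as follows. By a result of Berkovich, a point with residual transcendence degree less than $d$ has \'etale neighborhoods that are products with a disc or an annulus. So the stalk at such a point vanishes. An arbitrary point may be assumed to lie on a projective variety $P$. It has a basis of compact neighborhoods defined by inequalities with radii outside $p^{\bQ}$, and all the stalks on their boundaries vanish. The cohomology of such a neighborhood is therefore a direct summand of the cohomology of $P$, which is zero.

\subsubsection{Derived version}
We apply the d\'evissage to the cone of $\gamma$. It remains to pass from $Y$ to $Y\times D$. Kummer theory shows that the cohomologies of these two spaces differ by differential forms, and these are treated as in Example \ref{ex:disc}.

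\subsubsection{Nonderived version}
There is a natural map from $\RG_{\proet,c}(X,\bQ_p(j))$ to two copies of filtered de Rham cohomology. The d\'evissage shows that the cohomology groups of its fiber are direct sums of copies of $\bQ_p$, and these sums are countable. For Stein $X$ it follows that $H^i_{\proet,c}(X,\bQ_p(j))$ is of compact type. The rest of (2) is then a consequence of (1).

\begin{remark}[Inputs]
Besides the formalism of \'etale and pro-\'etale cohomology, we use duality for projective varieties over $K$, local class field theory, Serre duality for Stein spaces, resolution of singularities in characteristic zero, and semistable reduction for curves. From $p$-adic Hodge theory we use only Scholze's Poincar\'e lemma and his local form of Tate's computation (Theorem \ref{thm:scholze}). No result of \cite{Li} is used.
\end{remark}

\begin{remark}[Related work]\leavevmode
\begin{enumerate}[leftmargin=*]
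\item Li descends the geometric duality of \cite{CGN2} from the Fargues--Fontaine curve, using Fontaine's almost $\mathbb C_p$-representations and the comparison theorems of \cite{AGN}. Colmez, Gilles, Li and Nizio{\l} revisit the duality in \cite[Section 6]{CGLN}, as an application of computations that again rest on the comparison theorem and on Hyodo--Kato duality. Ansch\"utz, Le Bras and Mann indicate that part (1) follows from their six functor formalism \cite{ALM}. Proper spaces with coefficients in local systems are treated in \cite{LNRZ}. Those methods also give geometric duality, which ours does not.
\item The closest argument is the one for curves in \cite{CGN1}. It reduces to proper curves, discs and annuli, and concludes with an explicit reciprocity law. Here that law is replaced by \eqref{eq:product} and Lemma \ref{lem:unit}.
\item The idea of isolating the exceptional points inside a projective variety goes back to Deligne \cite{De}. In rigid geometry it appears in Ayoub's theorem that smooth projective varieties generate rigid motives \cite[Th\'eor\`eme 2.5.35]{Ay}, and Vezzani \cite{Ve} obtained finiteness of de Rham cohomology by motivic methods. Proposition \ref{prop:devissage} is an elementary analogue of Ayoub's theorem that requires functoriality only for \'etale maps. The product neighborhoods are due to Berkovich \cite{Be07}. Over $\mathbb C_p$, the pro-\'etale cohomology of open balls and affine spaces was computed by Colmez--Nizio{\l} \cite{CN} and Le Bras \cite{LB}.
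\end{enumerate}
\end{remark}

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects the background and proves the d\'evissage. Section \ref{sec:topology} computes the cohomology of relative discs and shows that compactly supported cohomology of Stein spaces is of compact type. Section \ref{sec:duality} proves the duality.

\subsection*{Notations and conventions}
A \emph{variety} is a smooth partially proper rigid space over $K$ that is separated, countable at infinity and of pure dimension. We view it as a Berkovich space without boundary. Points, open subsets and \'etale maps are meant in the sense of \cite{Be93}, so the underlying space $|X|$ is locally compact and Hausdorff. We normalize $|p|=p^{-1}$. For a point $x$, the transcendence degree of the residue field of $\sH(x)$ over that of $K$ is denoted by $s(x)$. Discs and annuli over $K$ are given by $|T|<b$ and $a<|T|<b$, or by the corresponding weak inequalities, with $a,b\in p^{\bQ}$.

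From now on we omit the subscript $\proet$. As in \cite{CGN1}, $\RG(X,\cF)$ is the condensed complex $S\mapsto\RG(X\times S,\cF)$, where $S$ runs over extremally disconnected sets. Limits, colimits and cohomology are computed separately for each $S$, so ordinary sheaf theory applies. The cohomology of $\bQ_p(j)$, $\hO(j)$ and $F^j\BdR$ can equally be computed on the $v$-site \cite[Sections 8 and 14]{Sc17}. We write $[A\to B]$ for a mapping fiber and put $\Omega^n=0$ for $n<0$. Signs $\pm$ depend only on degrees and play no role.

\section{Preliminaries}\label{sec:prelim}

\subsection{Solid functional analysis}
We use the following standard facts (\cite[Section 1]{ST}, \cite[Section 3]{RR}). A space $V$ of compact type is the colimit of a sequence of Banach spaces $V_n$ along injective compact maps, and this is also a colimit of solid spaces. Each $V_n\to V_{n+1}$ factors by injections through a Smith space $W_n$, and Smith spaces are projective solid $\bQ_p$-vector spaces. Closed subspaces of $V$ are of compact type. The dual $V^*$ is the strong dual, it is nuclear Fr\'echet, and $V^{**}=V$.

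\begin{lemma}\label{lem:fa}\leavevmode
\begin{enumerate}[leftmargin=*]
\item If $V$ is of compact type, then $\bD(V)=V^*[0]$.
\item A map from a Fr\'echet space to a direct sum of copies of $\bQ_p$ has finite dimensional image.
\item Let $V'\to L'\to E\to V''\to L''$ be an exact sequence of solid spaces. If $V',V''$ are of compact type and $L',L''$ are countable direct sums of copies of $\bQ_p$, then $E$ is of compact type.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\bD(V)=R\lim_nW_n^*$. The $W_n^*$ are Banach spaces, and the transition maps have dense image because they are dual to injections. Hence $R^1\lim$ vanishes by the Mittag-Leffler theorem.

(2) Otherwise there is a sequence of vectors with linearly independent images. After rescaling, it tends to $0$. But a map from the profinite set $\mathbb N\cup\{\infty\}$ to a direct sum factors through a finite subsum.

(3) The kernel $V$ of $V''\to L''$ is a closed subspace, hence of compact type. The set-theoretic image of $V'$ is a direct summand of $L'$, and lifting a basis of it gives a section to $V'$. So the cokernel $L$ of $V'\to L'$ is a countable direct sum of copies of $\bQ_p$, and we have an extension
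\[
0\to L\to E\to V\to0 .
\]
Since $V_n\to V$ factors through $W_n$, it lifts to a map $\sigma_n:V_n\to E$. By (2), the map $\sigma_n-\sigma_{n+1}:V_n\to L$ has finite dimensional image. Exhaust $L$ by an increasing sequence of finite dimensional subspaces $L_n$ such that $L_{n+1}$ contains this image. Then $E=\colim_n(L_n\oplus\sigma_nV_n)$, and the transition maps are injective and compact.
\end{proof}

Call $M\in D(\bQ_{p,\square})$ \emph{free} if each $H^i(M)$ is a direct sum of copies of $\bQ_p$. Equivalently, for every extremally disconnected $S$, the natural map of complexes of abstract vector spaces
\begin{equation}\label{eq:free}
M(*)\otimes_{\bQ_p}\sC(S,\bQ_p)\longrightarrow M(S)
\end{equation}
is a quasi-isomorphism. In particular, free complexes form a triangulated subcategory.

\subsection{Compact supports and traces}\label{sec:trace}
For a variety $X$ one defines
\begin{equation}\label{eq:c}
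\RG_c(X,\cF)=\colim_Z\,[\RG(X,\cF)\to\RG(X\setminus Z,\cF)],
\end{equation}
where $Z$ runs over the compact subsets of $|X|$. Quasi-compact admissible opens are cofinal among these, so this is the definition used in \cite{AGN,Li}.

We keep the name $\cF$ for the complex of sheaves $U\mapsto\RG(U,\cF)$, on $X_{\et}$ or on $|X|$. Then \eqref{eq:c} is the usual compactly supported cohomology of this complex \cite[Section 5]{Be93}. Thus $U\mapsto\RG_c(U,\cF)$ is an \'etale cosheaf. For a closed subset $Z\subset|X|$ there is an excision triangle
\[
\RG_c(X\setminus Z,\cF)\to\RG_c(X,\cF)\to\RG_c(Z,\cF),
\]
whose last term is formed with the restriction of $\cF$ from $|X|$ to $Z$.

Let $d=\dim X$. Interleaving compact subsets with relatively compact open subsets $U$ gives
\[
\RG_c(X,\bQ_p(j))=\colim_U\big(R\lim\nolimits_n\RG_c(U,\bZ/p^n(j))\big)[1/p].
\]
Here we use that $\bZ_p(j)[1/p]\to\bQ_p(j)$ is an isomorphism on $|X|$, as one sees on affinoid neighborhoods. The complexes $\RG_c(U,\bZ/p^n(j))$ are discrete. They lie in degrees $\le2d+2$, since compactly supported cohomology of torsion sheaves vanishes geometrically above degree $2d$ \cite[Section 5.3]{Be93}, and $K$ has cohomological dimension $2$. For the same reason the transition maps in $n$ are surjective in degree $2d+2$. Hence $\RG_c(X,\bQ_p(j))$ lies in degrees $[0,2d+2]$.

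Berkovich's trace map \cite[Theorem 7.2.1]{Be93} (see also \cite[Section 5.3]{Za}), followed by the invariant map of $K$, now defines
\[
\tr_X:\RG_c(X,\bQ_p(d+1))[2d+2]\longrightarrow\bQ_p .
\]
This is the trace used in \cite{Li}, by \cite[Theorem 1.2(6)]{AGN}; Remark \ref{rem:trace} shows that we do not depend on this comparison. Berkovich's trace is compatible with base change and composition, it is the usual trace for \'etale maps and for algebraic curves, and it is surjective when the fibers are nonempty. We need three consequences.

\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item \emph{\'Etale maps.} If $f:U\to X$ is \'etale, then $\tr_U=\tr_X\circ f_!$. We have $\RG(U,\cF)=R\Hom(f_!\bZ,\cF)$ and $\RG_c(U,\cG)=\RG_c(X,f_!\bZ\otimes\cG)$, and the pairing on $U$ is evaluation followed by the product and $\tr_X$. So the maps $\gamma_U$ form a morphism of complexes of \'etale sheaves on $X$. Its cone lies in degrees $\ge-1$.

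\item \emph{Projective varieties.} Let $P$ be a connected smooth projective variety. By GAGA \cite[Section 7.1]{Be93}, the groups $H^i(P,\bQ_p(j))$ are the algebraic ones. They are finite dimensional, and algebraic Poincar\'e duality together with Tate duality shows that the cup product to the line $H^{2d+2}(P,\bQ_p(d+1))$ is perfect. Since $\tr_P$ is nonzero on this line, $\gamma_P$ is a quasi-isomorphism.

\item \emph{Projective lines.} Let $\pi:Y\times\bP^1\to Y$ be the projection and let $c=c_1(\cO(1))$. The maps $\pi^*$ and $\pi^*(-)\cup c$ give the projective bundle formula
\[
\RG(Y,\bQ_p(j))\oplus\RG(Y,\bQ_p(j-1))[-2]\simeq\RG(Y\times\bP^1,\bQ_p(j)).
\]
(For $\bZ/p^n$ this is checked on geometric fibers. One passes to the limit over affinoids of $Y$ and glues.) By \eqref{eq:c} the same formula holds for $\RG_c$. If $\pi_!$ denotes the projection to the second summand, then $\pi_!(\pi^*a\cup b)=a\cup\pi_!b$ and $\tr_{Y\times\bP^1}=\tr_Y\circ\pi_!$.
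\end{enumerate}

We also recall coherent duality. We compose the coherent trace with $\mathrm{Tr}_{K/\bQ_p}$.

\begin{theorem}[Serre duality, \cite{Ch,vdP,Bey}; see {\cite[Theorem 5.1]{AGN}} for the solid form]\label{thm:serre}
Let $\cE$ be a vector bundle on a Stein variety $X$ of dimension $d$. Then $\RG(X,\cE)$ is concentrated in degree $0$, and $\RG_c(X,\cE)$ is a space of compact type placed in degree $d$. There is a trace $\int_X:H^d_c(X,\Omega^d)\to\bQ_p$, compatible with open immersions, which induces an isomorphism
\[
H^0(X,\cE^\vee\otimes\Omega^d)\simeq H^d_c(X,\cE)^*.
\]
\end{theorem}

\subsection{Period sheaves}
Put $\Lambda=\bQ_p\oplus\bQ_p[-1]$, and map it to the Galois cohomology of $K$ by the classes $1$ and $\log\chi$. Let $F^n\Omega^\bullet=\Omega^{\ge n}$.

\begin{theorem}[{\cite[Corollary 6.13, Proposition 6.16]{Sc13}}]\label{thm:scholze}
For a smooth rigid space $U$ over $K$ and $n\in\bZ$ there are natural quasi-isomorphisms
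\[
\RG(U,F^n\Omega^\bullet)\otimes\Lambda\simeq\RG(U,F^n\BdR),\qquad
\RG(U,\Omega^n)[-n]\otimes\Lambda\simeq\RG(U,\hO(n)).
\]
They are compatible with products and filtrations, and the second is the graded piece of the first.
\end{theorem}

\begin{proof}
We recall how this follows from the cited statements. The Poincar\'e lemma says that the de Rham complex of $\cO\BdR$ is a filtered resolution of $\BdR$. It receives a map of filtered differential graded algebras from $\Omega^\bullet$, and this defines the morphisms.

By descent and completeness of the filtrations, it suffices to treat the graded pieces on an affinoid $U$ with a toric chart. There $\mathrm{gr}^i\cO\BdR$ has no cohomology if $i\ne0$, and has cohomology $\cO(U)\otimes\Lambda$ if $i=0$. This proves the claim for the underlying complexes. Finally, $\RG(U,\hO(n))$ is computed by a \v Cech complex of Banach $\cO(U)$-modules, whose cohomology we have just seen to be finite free. By the open mapping theorem this complex is strict, so the claim holds for the condensed complexes.
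\end{proof}

The logarithm $(x_n)\mapsto\log x_0$ gives an exact sequence of sheaves
\begin{equation}\label{eq:log}
0\to\bQ_p(1)\to\varprojlim_{x\mapsto x^p}(1+\hO^{\circ\circ})\to\hO\to0 .
\end{equation}
Let $\partial:\hO(j-1)[-1]\to\bQ_p(j)$ be its twisted boundary map, and let $\iota:\bQ_p(j)\to\hO(j)$ be the inclusion. By construction, $\partial(\log u)$ is the Kummer class of $u$ for $u\in1+\hO^{\circ\circ}$. Through Theorem \ref{thm:scholze}, the map $\partial$ and the inclusion $\bQ_p(j)\subset F^j\BdR$ become maps of complexes of sheaves on smooth rigid spaces
\[
\Omega^{j-1}[-j]\otimes\Lambda\xrightarrow{\ \varepsilon\ }\bQ_p(j)\xrightarrow{\ \lambda\ }F^j\Omega^\bullet\otimes\Lambda .
\]

\begin{lemma}\label{lem:product}
We have $\lambda\varepsilon=\pm\rd$. For cohomology classes $\alpha$ and $\beta$ of the sources of $\varepsilon$, with arbitrary twists and with $\beta$ compactly supported, we have
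\begin{equation}\label{eq:product}
\varepsilon(\alpha)\cup\varepsilon(\beta)=\pm\,\varepsilon(\rd\alpha\wedge\beta).
\end{equation}
\end{lemma}

\begin{proof}
The map $x\mapsto\log[x]$ sends \eqref{eq:log} to the sequence $0\to F^1\BdR\to F^0\BdR\to\hO\to0$. Hence $\lambda\varepsilon$ is the boundary map $\mathrm{gr}^{j-1}[-1]\to F^j$, and for the de Rham complex this is $\pm\rd$. In particular $\iota\varepsilon=\pm\rd$. Since $\partial$ is a morphism of complexes of $\bQ_p$-sheaves, we have $x\cup\partial y=\pm\partial(\iota x\cup y)$. Taking $x=\varepsilon(\alpha)$ and $y=\beta$ gives \eqref{eq:product}.
\end{proof}

If $X$ is Stein or projective of dimension $d$, then $H^{2d+1}_c(X,\hO(d))=H^d_c(X,\Omega^d)\cdot\log\chi$. We put
\[
\tau_X=\tr_X\circ\,\partial:\ H^d_c(X,\Omega^d)\longrightarrow\bQ_p .
\]

\begin{lemma}\label{lem:nonzero}
Let $P$ be a connected smooth projective variety of dimension $d$, and let $\xi\in H^{2d}(P,\bQ_p(d))$ be the $d$-th power of an ample class. Then $\iota(\xi)\ne0$ and $\tau_P\ne0$.
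\end{lemma}

\begin{proof}
Let $\kappa\in H^1(K,\bQ_p(1))$ be the Kummer class of $1+p$. Then
\[
\partial\big(\log(1+p)\cdot\iota(\log\chi\cup\xi)\big)=\pm\,\kappa\cup\log\chi\cup\xi .
\]
By local class field theory, the invariant of $\kappa\cup\log\chi$ is $\pm\log N_{K/\bQ_p}(1+p)\neq0$. Since $\xi$ has positive degree, the right hand side is a nonzero element of the line $H^{2d+2}(P,\bQ_p(d+1))$. Both claims follow, the second by (T2).
\end{proof}

\subsection{D\'evissage on Berkovich spaces}
We use the following form of \cite[Theorem 3.4.1]{Be93}: a germ $(X,x)$ that is \'etale over a germ $(X',x')$ is determined up to isomorphism by the finite extension $\sH(x)/\sH(x')$.

\begin{lemma}\label{lem:alg}
Every point $x$ of a variety $X$ has an open neighborhood that is isomorphic to an open subset of a connected smooth projective variety. Moreover, $x$ has a basis of Stein neighborhoods.
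\end{lemma}

\begin{proof}
\'Etale coordinates send $x$ to a point $z$ of $\bA^{d,\an}$. The residue field of the underlying point $z_0$ of the scheme $\bA^d$ is dense in $\sH(z)$. By Krasner's lemma, $\sH(x)$ is generated over $\sH(z)$ by a root of a monic irreducible polynomial with coefficients in this residue field. Lift the polynomial to the local ring at $z_0$. This gives an affine scheme $V$ \'etale over $\bA^d$ and a point $v\in V^{\an}$ above $z$ with $\sH(v)\simeq\sH(x)$. Hence $(X,x)\simeq(V^{\an},v)$.

By Hironaka's theorem, $V$ has a smooth projective compactification. The subsets of $V^{\an}$ defined by finitely many inequalities $a_i<|f_i|<b_i$, with $f_i\in\cO(V)$, are Stein and form a basis of the topology.
\end{proof}

The next lemma is due to Berkovich \cite[Proposition 2.3.1]{Be07}. We include a proof of the form that we need.

\begin{lemma}\label{lem:local}
Let $x$ be a point of a variety $X$ of dimension $d$, with $s(x)<d$. Then $x$ lies in the image of an \'etale map $Y\times A\to X$, where $Y$ is a Stein variety and $A$ is an open disc or annulus.
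\end{lemma}

\begin{proof}
Choose functions $f_1,\dots,f_{d-1}$ near $x$ such that the first $s(x)$ of them reduce to a transcendence basis of the residue field of $\sH(x)$. Let $t_1,\dots,t_d$ be \'etale coordinates. Replacing $f_i$ by $f_i+et_i$, for a small and sufficiently general $e\in K$, keeps these reductions and makes the $\rd f_i$ independent at $x$. After shrinking $X$ we get a smooth map $f:X\to Y=\bA^{d-1,\an}$ of relative dimension one, such that $\sH(x)$ is residually algebraic over $\sH(y)$, where $y=f(x)$.

Let $C$ be a completed algebraic closure of $\sH(y)$, and let $\bar x$ be a point above $x$ of the geometric fiber $X_C$. This point of a smooth curve is not of type $2$. By semistable reduction it has an open neighborhood $U$ which a function $T$ identifies with a disc or an annulus over $C$.

Fix an affinoid neighborhood $V$ of $x$ in $X$. Choose a Laurent domain
\[
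R=\{|g_i|\le1,\ |h_k|\ge1\}\subset V_C
\]
contained in $U$, such that $\bar x$ belongs to the open set $R'$ of points that satisfy the strict inequalities and lie above the interior of $V$. Since $\bar x$ is not of type $2$, after translating $T$ by a constant we can find an open disc or annulus $A$, with closed counterpart $\overline A$, such that $T(\bar x)\in A_C$ and $\overline A_C\subset T(R')$.

Small perturbations of $g_i$, $h_k$ and $T\in\cO(R)$ do not change $R$, $R'$ or $T^{-1}(\overline A_C)$, and $T$ remains an isomorphism from the last set to $\overline A_C$. The values of functions on \'etale neighborhoods of $y$ are dense in $C$. So, after replacing $Y$ by such a neighborhood and $X$ by its base change, we may assume that $R'$ is the geometric fiber of an open subset $X'\subset X$ and that $T\in\cO(X')$.

Consider $g=(f,T):X'\to Y\times\bA^{1,\an}$ and $W=g^{-1}(\{y\}\times\overline A)$. The map $W\to\{y\}\times\overline A$ of $\sH(y)$-affinoids is an isomorphism, because it becomes one over $C$. Hence $g$ is \'etale along $W$ and induces isomorphisms on the fields $\sH(w)$ for $w\in W$. It is therefore a local isomorphism along $W$. Being injective on the compact set $W$, it identifies a neighborhood of $W$ with a neighborhood of $\{y\}\times\overline A$. The latter contains $Y'\times\overline A$ for some Stein neighborhood $Y'$ of $y$. The inverse of $g$ on $Y'\times A$ gives the required map.
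\end{proof}

\begin{proposition}[D\'evissage]\label{prop:devissage}
Fix $d\ge0$. Suppose given $\cF_X\in D^+(X_{\et},\bQ)$ for every variety $X$ of dimension $d$, with $\cF_U\simeq\cF_X|_U$ whenever $U\to X$ is \'etale. Write $\cF(X)=\RG(X_{\et},\cF_X)$, and assume:
\begin{enumerate}[leftmargin=*]
\item $\cF(P)=0$ for every smooth projective variety $P$ of dimension $d$;
\item $\cF(Y\times\bP^1)=\cF(Y\times D)=0$ for every Stein variety $Y$ of dimension $d-1$ and every open disc $D$.
\end{enumerate}
Then $\cF(X)=0$ for every $X$.
\end{proposition}

\begin{proof}
We show that the bounded below complex of sheaves $U\mapsto\cF(U)$ on $|X|$ has zero stalks. An open annulus $A$ is the intersection of two open discs covering $\bP^1$, so $\cF(Y\times A)=0$ by (2) and Mayer--Vietoris.

\emph{Points with $s(x)<d$.} Let $U$ be an open neighborhood of $x$ and let $a\in H^i(\cF(U))$. By Lemma \ref{lem:local}, applied to $U$, the class $a$ dies on an \'etale neighborhood of $x$. An \'etale map of Berkovich spaces is finite \'etale between suitable open neighborhoods of any point and its image. So $a$ dies on a finite Galois cover $U''$ of an open neighborhood $U'$ of $x$, with group $G$ say. The coefficients are rational, so $H^i(\cF(U'))=H^i(\cF(U''))^G$. Hence $a|_{U'}=0$.

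\emph{Arbitrary points.} By Lemma \ref{lem:alg} we may assume that $X=P$ is projective. Let $V\subset P$ be an affine open subscheme with $x\in V^{\an}$. A basis of compact neighborhoods of $x$ is formed by the sets
\[
Z=\{z\in V^{\an}:\ a_i\le|f_i(z)|\le b_i\ \text{ for }i=1,\dots,m\},
\]
where the $f_i$ generate the algebra $\cO(V)$, and $a_i<|f_i(x)|<b_i$ are real numbers outside $p^{\bQ}\cup\{0\}$. (We allow $a_i<0$.)

At a point $z$ of the topological boundary of $Z$, some $|f_i(z)|$ equals $a_i$ or $b_i$. So $|\sH(z)^\times|/|K^\times|$ has positive rational rank. By Abhyankar's inequality the sum of this rank and $s(z)$ is at most $d$, whence $s(z)<d$. Thus $\cF$ restricts to zero on the boundary of $Z$. If $Z'$ is the closure of $|P|\setminus Z$, Mayer--Vietoris for the closed cover $|P|=Z\cup Z'$ gives
\[
\RG(Z,\cF|_Z)\oplus\RG(Z',\cF|_{Z'})\simeq\cF(P)=0 .
\]
The stalk at $x$ is $\colim_Z\RG(Z,\cF|_Z)$, so it vanishes.
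\end{proof}

\section{Topology on Cohomology Groups}\label{sec:topology}

\subsection{Pro-\'etale cohomology of relative discs}
Let $Y$ be a smooth rigid space. On $Y\times\bP^1$ and its subspaces, with $\pi$ the projection to $Y$, put
\[
\cE_j=\pi^*\Omega_Y^{j-1}[-j]\otimes\Lambda .
\]
Here $\pi^*\Omega_Y^{j-1}$ is the vector bundle of $(j-1)$-forms that do not involve $\rd T$. The map $\varepsilon$ restricts to $\varepsilon:\cE_j\to\bQ_p(j)$.

If $B\subset\bP^1$ has a base point $b$, we write $\rRG(Y\times B,-)$ for the fiber of the pullback to $Y\times\{b\}=Y$, and $\widetilde H^i$ for its cohomology. This \emph{reduced} cohomology is a direct summand, complementary to the cohomology of $Y$. The same notation is used with compact supports. The base point of a disc is its center. Let $B_r=\{|T|\le r\}$ for $r\in p^{\bQ}$.

\begin{lemma}\label{lem:kummer}
Let $Y$ be a smooth affinoid and let $r'<r$. Restriction from $B_r$ to $B_{r'}$ kills the kernel and the cokernel of
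\[
\varepsilon:\widetilde H^i(Y\times B_r,\cE_j)\longrightarrow\widetilde H^i(Y\times B_r,\bQ_p(j)).
\]
\end{lemma}

\begin{proof}
We first work over a strictly totally disconnected perfectoid space $\Sigma=\Spa(R,R^+)$ over $Y$. Such spaces form a basis of the $v$-site of $Y$. Put
\[
V_r=\{f\in\cO(B_r):f(0)=0\},\qquad G_r=\{u\in\cO(\Sigma\times B_r)^\times:u(0)=1\}.
\]

\emph{Step 1: Kummer theory.} We claim that the Kummer map
\[
(G_r/G_r^{p^n})[-1]\longrightarrow\rRG(\Sigma\times B_r,\mu_{p^n})
\]
is a quasi-isomorphism. Both sides are sheaves on the profinite set $\pi_0(\Sigma)$. Their stalks are given by the same expressions for the connected components of $\Sigma$. For the right side this is continuity of \'etale cohomology \cite[Proposition 14.9]{Sc17}. For the left side it holds because a unit over a component can be approximated by a unit over a neighborhood, and units close to $1$ are $p^n$-th powers.

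A component has the form $\Spa(C,C^+)$ with $C$ algebraically closed, and the cohomology of the disc over it does not depend on $C^+$ \cite[Corollary 3.2.2]{Hu}. The closed disc over $C$ has trivial Picard group and no $\mu_{p^n}$-cohomology above degree one \cite[Section 6.1]{Be93}, and $C^\times$ is divisible. So the claim follows from the Kummer sequence.

Let $\widehat G_r=\lim_nG_r/G_r^{p^n}$. Since $\Sigma\times B_r$ is quasi-compact and quasi-separated, passing to the limit gives
\[
\rRG(\Sigma\times B_r,\bQ_p(1))=\widehat G_r[1/p][-1].
\]
Under this identification, $\partial$ induces the map
\[
e_r:R\hot_KV_r\to\widehat G_r[1/p],\qquad f\mapsto p^{-m}\cdot[\exp(p^mf)]\quad(m\gg0).
\]

\emph{Step 2: the logarithm.} A unit $u\in G_r$ has no zero on any geometric fiber, so $|u-1|\le1$ on $\Sigma\times B_r$. Therefore $|u-1|\le r'/r<1$ on $\Sigma\times B_{r'}$. It follows that $\log$ maps $G_r$ into a closed ball $M$ of $R\hot_KV_{r'}$. Since $M$ is $p$-adically complete, $\log$ extends to $\widehat G_r$ and gives
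\[
\ell:\widehat G_r[1/p]\to R\hot_KV_{r'} .
\]
Clearly $\ell\circ e_r$ is the restriction map. For $m$ large, $f\mapsto\exp(p^mf)$ is a homomorphism $M\to G_{r'}$, and $\exp(p^m\log u)=u^{p^m}$ for all $u\in G_r$. Taking $p$-adic completions shows that $e_{r'}\circ\ell$ is also the restriction map.

\emph{Step 3: descent to $Y$.} Everything above is functorial in $\Sigma$. So the reduced direct image of $\bQ_p(1)$ under $Y\times B_r\to Y$ is $\cG_r[-1]$ for a single $v$-sheaf $\cG_r$. We have maps of sheaves
\[
\hO\hot_KV_r\xrightarrow{\ e_r\ }\cG_r\xrightarrow{\ \ell\ }\hO\hot_KV_{r'}\xrightarrow{\ e_{r'}\ }\cG_{r'},
\]
and the composite of any two consecutive ones is restriction. Twist by $\bQ_p(j-1)$ and apply $H^{i-1}(Y,-)$. It remains to see that $e_r$ becomes the map in the statement. The functor $-\hot_KV_r$ is exact on Banach spaces, so Theorem \ref{thm:scholze} gives
\[
H^{i-1}(Y,\hO(j-1)\hot_KV_r)=H^{i-1}(Y,\hO(j-1))\hot_KV_r=\widetilde H^i(Y\times B_r,\cE_j).
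\]
By functoriality and $\cO$-linearity, the natural map from this group to $H^{i-1}(Y\times B_r,\hO(j-1))$ is the one induced by $\pi^*\Omega_Y^{j-1}\subset\Omega^{j-1}$. Its composite with $\partial$ is $\varepsilon$, by definition.
\end{proof}

Let $D=\{|T|<\rho\}$, with base point $0$. Let $\Delta=\bP^1\setminus D$, with base point $\infty$. We regard $Y\times\Delta$ as a closed subset of $|Y\times\bP^1|$, as in Section \ref{sec:trace}, so its cohomology is overconvergent.

\begin{proposition}\label{prop:disc}
For every variety $Y$ and every $j\in\bZ$, the following maps are quasi-isomorphisms:
\begin{enumerate}[leftmargin=*]
\item $\rRG(Y\times D,\cE_j)\xrightarrow{\ \varepsilon\ }\rRG(Y\times D,\bQ_p(j))$;
\item $\rRG_c(Y\times\Delta,\cE_j)\xrightarrow{\ \varepsilon\ }\rRG_c(Y\times\Delta,\bQ_p(j))\xrightarrow{\ \lambda\ }\rRG_c(Y\times\Delta,F^j\Omega^\bullet)\otimes\Lambda$.
\end{enumerate}
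\end{proposition}

\begin{proof}
(1) Both sides satisfy descent in $Y$, so we may replace $Y$ by an affinoid. The map is then the derived limit over $r<\rho$ of the maps for $B_r$. Their cones have pro-zero cohomology by Lemma \ref{lem:kummer}.

(2) The projection $|Y\times\Delta|\to|Y|$ is proper. So each term is the compactly supported cohomology of a complex of sheaves on $|Y|$ whose stalk at $y$ is
\[
\colim_{U,\ r<\rho}\rRG(U\times\Delta_r,-).
\]
Here $U$ runs over the affinoid neighborhoods of $y$, and $\Delta_r=\{|T|\ge r\}$ is a closed disc with coordinate $1/T$. Lemma \ref{lem:kummer} shows that $\varepsilon$ is a quasi-isomorphism on these stalks.

It remains to prove the same for $\lambda\varepsilon=\pm\rd$. Put
\[
M^n=\colim\widetilde H^0(U\times\Delta_r,\pi^*\Omega_U^n),\qquad
M_1^n=\colim\,\Omega^n(U)\hot_K\Omega^1(\Delta_r).
\]
Differentiation along the disc is an isomorphism $M^n\to M^n_1$, because termwise integration converges on every smaller disc. The stalk for $F^j\Omega^\bullet$ has the term $M^n\oplus M_1^{n-1}$ in each degree $n\ge j$. The $M^n$ and $M_1^n$ with $n\ge j$ form an acyclic subcomplex, with quotient $M_1^{j-1}[-j]$. The map $\rd$ sends $M^{j-1}[-j]$ isomorphically to this quotient.
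\end{proof}

\subsection{Arithmetic compactly supported pro-\'etale cohomology}
For a variety $X$, put
\[
N_j(X)=\big[\RG_c(X,\bQ_p(j))\xrightarrow{\ \lambda\ }\RG_c(X,F^j\Omega^\bullet)\otimes\Lambda\big].
\]

\begin{proposition}\label{prop:free}
For every variety $X$ and every $j\in\bZ$, the cohomology groups of $N_j(X)$ and of $\RG_c(X,\Omega^\bullet)$ are countable direct sums of copies of $\bQ_p$.
\end{proposition}

For de Rham cohomology this also follows from the work of Grosse-Kl\"onne \cite{GK}.

\begin{proof}
We first show that $N_j(X)$ is free, by induction on $d=\dim X$ and for all $j$ at once. The functor $N_j$ is an \'etale cosheaf. It is bounded above in terms of $d$, by Section \ref{sec:trace} and by Theorem \ref{thm:serre} applied to a Stein cover. Fix $S$, and let $\cF(U)$ be the abstract linear dual of the cone of \eqref{eq:free} for $M=N_j(U)$. Then $\cF$ is a bounded below complex of \'etale sheaves, and $N_j(U)$ is free if and only if $\cF(U)=0$ for every $S$. By Proposition \ref{prop:devissage}, there are three cases to check, of which only the first occurs for $d=0$.

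\emph{Projective varieties.} Both terms in the definition of $N_j$ have finite dimensional cohomology.

\emph{The product $Y\times\bP^1$.} By Lemma \ref{lem:nonzero}, $\lambda(c)$ is a nonzero element of
\[
H^2(\bP^1,F^1\Omega^\bullet\otimes\Lambda)=H^1(\bP^1,\Omega^1)\simeq K.
\]
So it gives the projective bundle formula for filtered de Rham cohomology. Since $\lambda$ is multiplicative, (T3) yields
\[
N_j(Y\times\bP^1)\simeq N_j(Y)\oplus N_{j-1}(Y)[-2],
\]
which is free by induction.

\emph{The product $Y\times D$.} By Proposition \ref{prop:disc}(2), the fiber of $\lambda$ on $Y\times\Delta$ is $N_j(Y)$. Excision gives a triangle
\[
N_j(Y\times D)\to N_j(Y\times\bP^1)\to N_j(Y),
\]
so $N_j(Y\times D)$ is free.

The same induction applies to $\RG_c(X,\Omega^\bullet)$. In the last case one uses that $\rRG_c(Y\times\Delta,\Omega^\bullet)=0$, which is Proposition \ref{prop:disc}(2) for $j=0$.

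For countability, recall that $\lambda$ is induced by $\bQ_p(j)\to F^j\BdR$, and let $Z$ run through a cofinal sequence in \eqref{eq:c}. Choose compatible hypercovers of $X$ and $X\setminus Z$ whose terms are countable disjoint unions of strictly totally disconnected spaces. On these, $\bQ_p(j)$ and $F^j\BdR$ are acyclic and their sections are Fr\'echet spaces. Thus $N_j(X)$ is the colimit of a sequence of objects represented by complexes of Fr\'echet spaces. Each $H^i(N_j(X))$ is then the union of the images of countably many Fr\'echet spaces of cocycles. It has countable dimension by Lemma \ref{lem:fa}(2). The same holds for $\RG_c(X,\Omega^\bullet)$, which is a direct summand of $\RG_c(X,F^0\BdR)$.
\end{proof}

\begin{theorem}\label{thm:compact}
If $X$ is a Stein variety, then $H^i_c(X,\bQ_p(j))$ is of compact type for all $i,j$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:serre}, the groups $H^i_c(X,F^j\Omega^\bullet)$ are the cohomology of the complex
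\[
H^d_c(X,\Omega^j)\to H^d_c(X,\Omega^{j+1})\to\cdots\to H^d_c(X,\Omega^d),
\]
which starts in degree $d+j$. In that degree the cohomology is a closed subspace of a space of compact type. In higher degrees it is $H^i_c(X,\Omega^\bullet)$, which is of compact type by Proposition \ref{prop:free}. Hence all the spaces $V^i=H^i_c(X,F^j\Omega^\bullet\otimes\Lambda)$ are of compact type. Now apply Lemma \ref{lem:fa}(3) and Proposition \ref{prop:free} to the exact sequence
\[
V^{i-1}\to H^i(N_j(X))\to H^i_c(X,\bQ_p(j))\to V^i\to H^{i+1}(N_j(X)).\qedhere
\]
\end{proof}

\section{Arithmetic Duality}\label{sec:duality}

\subsection{Duality for differential forms}
We need to know that $\tau_X$ can serve as the trace in Serre duality. Its exact value is not required.

\begin{lemma}\label{lem:unit}
Let $X$ be a Stein variety of dimension $d$. There is a unit $h_X\in\cO(X)^\times$ such that $\tau_X(\omega)=\int_Xh_X\omega$ for all $\omega\in H^d_c(X,\Omega^d)$.
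\end{lemma}

\begin{proof}
By Theorem \ref{thm:serre}, there is a unique $h_X\in\cO(X)$ satisfying the formula. Both $\tau$ and $\int$ are compatible with open immersions, so $h_U=h_X|_U$ for every Stein open $U\subset X$. Invertibility is a local question. By Lemma \ref{lem:alg} we may therefore assume that $X$ is open in a connected smooth projective variety $P$.

The functions $h_U$, for Stein opens $U\subset P$, glue to an element $h$ of the field $\cO(P)$. It suffices to show that $h\neq0$. Take a finite cover of $P$ by analytifications $U_i$ of affine opens. All their intersections are Stein, so Mayer--Vietoris shows that
\[
\textstyle\bigoplus_iH^d_c(U_i,\Omega^d)\to H^d(P,\Omega^d)
\]
is surjective. If $h$ were zero, then $\tau_P$ would be zero, contrary to Lemma \ref{lem:nonzero}.
\end{proof}

\subsection{Duality for relative discs}

\begin{proposition}\label{prop:step}
Let $Y$ be a Stein variety of dimension $d-1$, and let $D$ be an open disc. If $\gamma_Y$ is a quasi-isomorphism for every twist, then so are $\gamma_{Y\times\bP^1}$ and $\gamma_{Y\times D}$.
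\end{proposition}

\begin{proof}
Fix $j$ and put $j'=d+1-j$. In the decompositions (T3) for $Y\times\bP^1$, the two summands given by $\pi^*$ pair to zero, since $\pi_!\pi^*=0$. So $\gamma_{Y\times\bP^1}$ is triangular, and its diagonal entries are the maps $\gamma_Y$ for the twists $j$ and $j-1$. This proves the first claim.

Now let $X=Y\times D$. With $\infty$ as the base point of $\bP^1$, excision gives triangles
\[
\RG_c(X,\cF)\to\rRG_c(Y\times\bP^1,\cF)\to\rRG_c(Y\times\Delta,\cF)
\]
for $\cF=\cE_{j'}$ and $\cF=\bQ_p(j')$, and $\varepsilon$ maps the first triangle to the second. It is a quasi-isomorphism on the third terms by Proposition \ref{prop:disc}(2). The middle term for $\cE_{j'}$ is zero, because $\RG(\bP^1,\cO)=K$. The middle term for $\bQ_p(j')$ is identified by $\pi_!$ with $\RG_c(Y,\bQ_p(d-j))[-2]$. We obtain a triangle
\[
\RG_c(X,\cE_{j'})\xrightarrow{\ \varepsilon\ }\RG_c(X,\bQ_p(j'))\xrightarrow{\ \pi_!\ }\RG_c(Y,\bQ_p(d-j))[-2].
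\]
Its dual places the target of $\gamma_X$ in a triangle
\begin{multline*}
\bD\big(\RG_c(Y,\bQ_p(d-j))[2d]\big)\xrightarrow{\ \bD(\pi_!)\ }\bD\big(\RG_c(X,\bQ_p(j'))[2d+2]\big)\\
\xrightarrow{\ \bD(\varepsilon)\ }\bD\big(\RG_c(X,\cE_{j'})[2d+2]\big).
\end{multline*}
By Proposition \ref{prop:disc}(1), the source of $\gamma_X$ decomposes as
\[
(\pi^*,\varepsilon):\ \RG(Y,\bQ_p(j))\oplus\rRG(X,\cE_j)\xrightarrow{\ \simeq\ }\RG(X,\bQ_p(j)).
\]
By (T1) and (T3) we have $\gamma_X\circ\pi^*=\bD(\pi_!)\circ\gamma_Y$. Since $\gamma_Y$ is a quasi-isomorphism, it suffices to prove that
\begin{equation}\label{eq:last}
\bD(\varepsilon)\circ\gamma_X\circ\varepsilon:\ \rRG(X,\cE_j)\longrightarrow\bD\big(\RG_c(X,\cE_{j'})[2d+2]\big)
\end{equation}
is a quasi-isomorphism.

The variety $X$ is Stein. Put
\[
M=\{\alpha\in H^0(X,\pi^*\Omega_Y^{j-1}):\alpha|_{T=0}=0\},\qquad W=H^d_c(X,\pi^*\Omega_Y^{d-j}).
\]
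The source of \eqref{eq:last} has cohomology $M$ in degrees $j$ and $j+1$, and none elsewhere. By Theorem \ref{thm:serre} and Lemma \ref{lem:fa}(1), the target has cohomology $W^*$ in these two degrees, and none elsewhere. In each degree exactly one of the two classes being paired carries the factor $\log\chi$. So by \eqref{eq:product} and Lemma \ref{lem:unit}, the map $M\to W^*$ is given in both degrees by the pairing
\[
(\alpha,\beta)\longmapsto\pm\,\tau_X(\rd\alpha\wedge\beta)
=\pm\int_Xh_X\,\rd T\wedge\frac{\partial\alpha}{\partial T}\wedge\beta .
\]
The derivative of $\alpha$ along $Y$ does not contribute, because $\Omega_Y^d=0$.

Since the disc is open, $\partial/\partial T$ is a topological isomorphism $M\to H^0(X,\pi^*\Omega_Y^{j-1})$. Since $h_X$ is a unit, $(\omega,\eta)\mapsto h_X\,\rd T\wedge\omega\wedge\eta$ is a perfect pairing of vector bundles
\[
\pi^*\Omega_Y^{j-1}\otimes\pi^*\Omega_Y^{d-j}\to\Omega_X^d .
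\]
Serre duality now shows that $M\to W^*$ is an isomorphism.
\end{proof}

\subsection{Duality for pro-\'etale cohomology}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) We use induction on $d$, for all twists at once. Fix $j$ and an extremally disconnected set $S$. By (T1), the cones of $\gamma_U$, evaluated at $S$, form bounded below complexes of \'etale sheaves that are compatible with \'etale pullback. They satisfy the first hypothesis of Proposition \ref{prop:devissage} by (T2). The second hypothesis is empty for $d=0$. For $d>0$ it follows from the induction hypothesis and Proposition \ref{prop:step}. Hence $\gamma_X$ is a quasi-isomorphism.

(2) Let $X$ be Stein. The compactly supported cohomology groups are of compact type by Theorem \ref{thm:compact}. By Lemma \ref{lem:fa}(1), taking cohomology in (1) gives
\[
H^i(X,\bQ_p(j))\simeq H_c^{2d+2-i}(X,\bQ_p(d+1-j))^* .
\]
This is the first isomorphism of (b). It shows that $H^i(X,\bQ_p(j))$ is nuclear Fr\'echet, which completes (a). Spaces of compact type are reflexive, so dualizing gives the second isomorphism of (b).
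\end{proof}

\begin{remark}\label{rem:trace}
Let $X$ be connected. Taking $j=0$ and degree zero in part (1) shows that the space of linear forms on the solid space $H_c^{2d+2}(X,\bQ_p(d+1))$ is $H^0(X,\bQ_p)=\bQ_p$. Every nonzero trace is thus a scalar multiple of $\tr_X$, and Theorem \ref{thm:main} holds for any such trace, however it is constructed.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGN} P.~Achinger, S.~Gilles, W.~Nizio{\l}, \emph{Compactly supported $p$-adic pro-\'etale cohomology of analytic varieties}, arXiv:2501.13651.

\bibitem{ALM} J.~Ansch\"utz, A.-C.~Le Bras, L.~Mann, \emph{A 6-functor formalism for solid quasi-coherent sheaves on the Fargues--Fontaine curve}, arXiv:2412.20968.

\bibitem{Ay} J.~Ayoub, \emph{Motifs des vari\'et\'es analytiques rigides}, M\'em. Soc. Math. Fr. 140--141 (2015).

\bibitem{Be93} V.~Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES 78 (1993), 5--161.

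\bibitem{Be07} V.~Berkovich, \emph{Integration of one-forms on $p$-adic analytic spaces}, Ann. of Math. Studies 162, Princeton University Press, 2007.

\bibitem{Bey} P.~Beyer, \emph{On Serre-duality for coherent sheaves on rigid-analytic spaces}, Manuscripta Math. 93 (1997).

\bibitem{Ch} B.~Chiarellotto, \emph{Duality in rigid analysis}, in: $p$-adic analysis, Lecture Notes in Math. 1454, Springer, 1990.

\bibitem{CGLN} P.~Colmez, S.~Gilles, Z.~Li, W.~Nizio{\l}, \emph{$C_{\mathrm{st}}$-conjecture for compactly supported pro-\'etale cohomology}, arXiv:2611.11589.

\bibitem{CGN1} P.~Colmez, S.~Gilles, W.~Nizio{\l}, \emph{Arithmetic duality for $p$-adic pro-\'etale cohomology of analytic curves}, arXiv:2308.07712.

\bibitem{CGN2} P.~Colmez, S.~Gilles, W.~Nizio{\l}, \emph{Duality for $p$-adic geometric pro-\'etale cohomology}, arXiv:2411.12163.

\bibitem{CN} P.~Colmez, W.~Nizio{\l}, \emph{On the cohomology of the affine space}, in: $p$-adic Hodge theory, Simons Symposia, Springer, 2020.

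\bibitem{De} P.~Deligne, \emph{Th\'eor\`emes de finitude en cohomologie $\ell$-adique}, in: SGA $4\frac12$, Lecture Notes in Math. 569, Springer, 1977.

\bibitem{GK} E.~Grosse-Kl\"onne, \emph{Finiteness of de Rham cohomology in rigid analysis}, Duke Math. J. 113 (2002).

\bibitem{Hu} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Aspects of Math. E30, Vieweg, 1996.

\bibitem{LB} A.-C.~Le Bras, \emph{Espaces de Banach--Colmez et faisceaux coh\'erents sur la courbe de Fargues--Fontaine}, Duke Math. J. 167 (2018).

\bibitem{LNRZ} S.~Li, W.~Nizio{\l}, E.~Reinecke, B.~Zavyalov, \emph{Poincar\'e duality for pro-\'etale $\mathbf Q_p$-local systems}, arXiv:2609.12110.

\bibitem{Li} Z.~Li, \emph{Duality for arithmetic $p$-adic pro-\'etale cohomology of analytic spaces}, arXiv:2412.11786.

\bibitem{vdP} M.~van der Put, \emph{Serre duality for rigid analytic spaces}, Indag. Math. 3 (1992).

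\bibitem{RR} J.~Rodrigues Jacinto, J.~E.~Rodr\'iguez Camargo, \emph{Solid locally analytic representations of $p$-adic Lie groups}, Represent. Theory 26 (2022).

\bibitem{ST} P.~Schneider, J.~Teitelbaum, \emph{Locally analytic distributions and $p$-adic representation theory, with applications to $GL_2$}, J. Amer. Math. Soc. 15 (2002).

\bibitem{Sc13} P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013); corrigendum, ibid. 4 (2016).

\bibitem{Sc17} P.~Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem{Ve} A.~Vezzani, \emph{The Monsky--Washnitzer and the overconvergent realizations}, Int. Math. Res. Not. (2018).

\bibitem{Za} B.~Zavyalov, \emph{Mod-$p$ Poincar\'e duality in $p$-adic analytic geometry}, arXiv:2111.01830.

\end{thebibliography}

\end{document}
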